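\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\gt}{\bar\theta}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\eps}{\varepsilon}

\title{The union of two random planar graphs\\ has bounded geometric thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has thickness at most two if it is the union of two planar graphs.
We show that a random union of this kind has a straight-line drawing that splits into a bounded number of plane graphs.
For two independent random planar graphs, or two independent random triangulations, the geometric thickness of the union is bounded in probability.
For any two planar graphs of bounded degree whose vertices are identified at random, the expected geometric thickness is bounded.
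These unions can have almost $6n$ edges, and the best published bound we know for them is $O(\sqrt n)$.
If one of the two bounded-degree graphs has bounded bandwidth, then we obtain a constant bound for every identification of the vertices.
\end{abstract}

\section{Introduction}

The \emph{thickness} $\theta(G)$ of a graph $G$ is the least number of planar graphs whose union is $G$.
Each of these graphs has a crossing-free straight-line drawing, but the drawings need not agree on the positions of the vertices.
The \emph{geometric thickness} $\gt(G)$ measures the cost of making them agree.
It is the least $k$ such that some straight-line drawing of $G$ is the union of $k$ crossing-free subdrawings, called \emph{layers}~\cite{DEH}.

This cost can be arbitrarily large.
Eppstein~\cite{Epp} found graphs of thickness three with unbounded geometric thickness, and he asked what can be said about thickness two.
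He also asked whether random $4$-regular graphs, which have thickness at most two, have bounded expected geometric thickness.
Duncan, Eppstein, and Kobourov~\cite{DEK} answered the second question by drawing every graph of maximum degree four in two layers.
In contrast, Bar\'at, Matou\v sek, and Wood~\cite{BMW} showed that maximum degree nine does not bound the geometric thickness.
Their argument is that only $2^{O(kn)}n^{(4+o(1))n}$ labeled graphs on $n$ vertices have geometric thickness at most $k$.
The same count shows that the geometric thickness of the union of five independent random planar graphs tends to infinity in probability.

Duncan~\cite{Dun} proved a bound of $O(\log n)$ for graphs of arboricity two.
Jain, Ricci, Rollin, and Schulz~\cite{JRRS} showed that four layers suffice for all $2$-degenerate graphs and that two layers do not.
Like the graphs of maximum degree four, these graphs have at most $2n$ edges.
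This matches the $2n$ coordinates that are available in a drawing.
A graph of thickness two can have almost three times as many edges.
For such graphs, the best published general bound we know is $O(\sqrt n)$, which comes from book embeddings~\cite{Mal}.

Another source of constant bounds is the queue number.
Given a linear order of the vertices, a \emph{queue} is a set of edges that contains no two edges $uv$ and $u'v'$ with $u<u'<v'<v$.
The \emph{queue number} of a graph is the least number of queues that cover its edges, over all orders.
Geometric thickness is bounded by a function of the queue number~\cite{DPW}, and every proper minor-closed class has bounded queue number~\cite{DJMMUW}.
However, two unrelated planar graphs call for two unrelated vertex orders, so these results do not apply to their union.

\paragraph{Our Results.}
We show how one drawing can make use of two unrelated queue layouts.
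Let $t_s(G)$ be the number of subgraphs of $G$ that are trees with $s$ edges.
We call a graph $G$ on $n$ vertices \emph{$D$-tame} if $t_s(G)\le nD^s$ for all $s\ge0$.
Graphs of maximum degree $\Delta$ are $\Delta^2$-tame, since every tree with $s$ edges is traced by a walk of length $2s$.

\begin{theorem}\label{thm:tame}
For every proper minor-closed class $\mathcal G$ and every $D\ge1$ there is a constant $c$ with the following property.
If $H,F\in\mathcal G$ are $D$-tame graphs on the same vertex set and $\pi$ is a uniformly random permutation of this set, then
\[\mathbb E\bigl[\gt(\pi(H)\cup F)\bigr]\le c.\]
\end{theorem}

In particular, this applies to any two planar graphs of bounded degree, such as two triangulated grids.
Random planar graphs do not have bounded degree, but we show that they are tame.

\begin{theorem}\label{thm:random}
For every $\delta>0$ there is an integer $k$ such that the following holds for all $n\ge4$.
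If $H$ and $F$ are independent, uniformly random planar graphs on $\{1,\dots,n\}$, then $\gt(H\cup F)\le k$ with probability at least $1-\delta$.
The same is true for uniformly random maximal planar graphs.
\end{theorem}

No randomness is needed if one of the graphs has bounded bandwidth.
A graph has \emph{bandwidth} at most $w$ if its vertices can be ordered such that adjacent vertices are at most $w$ positions apart.

\begin{theorem}\label{thm:worst}
For all positive integers $q$, $\Delta$, and $w$ there is an integer $k$ with the following property.
If $H$ has queue number at most $q$ and maximum degree at most $\Delta$, and $F$ has bandwidth at most $w$, then $\gt(H\cup F)\le k$.
\end{theorem}

For example, adding an arbitrary Hamiltonian cycle to a planar graph of bounded degree keeps the geometric thickness bounded.
These theorems fall short of a full answer to Eppstein's first question, since they give no bound for an arbitrary pair of planar graphs.
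Our constants are large, and we do not optimize them.

\section{Drawing with two queue layouts}

We combine two known ideas.
The first is to take the $x$-coordinates from one graph and the $y$-coordinates from the other.
It was used for two paths by Brass et al.~\cite{Brass}, and later in~\cite{DEK,Dun}.
The second is to place the vertices along a few short segments that are far apart, so that a queue running between two segments is crossing-free~\cite{DPW}.

The two ideas conflict, because a segment displays only one order.
We therefore replace segments by very thin boxes.
Seen from almost any direction, the vertices in such a box appear in the order along its long side.
Seen along the long side, they appear in a second, independent order.
We use wide boxes for the vertices of a set $S$ and tall boxes for all others, and we put the boxes near the points of a $K\times K$ grid.

A graph with $v$ vertices and queue number at most $q$ has at most $2q(v-1)$ edges~\cite{HR}.
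Hence it is $4q$-colorable, and it contains a forest with at least a $1/(2q)$ fraction of its edges.

\begin{lemma}\label{lem:draw}
Let $G=(V,E_1\cup E_2)$, where $(V,E_1)$ and $(V,E_2)$ have queue number at most $q$.
Suppose that a set $S\subseteq V$ and maps $\row,\col\colon V\to\{1,\dots,K\}$ satisfy the following conditions.
\begin{enumerate}
\item[(C1)] For each $uv\in E_1$, either $\row(u)=\row(v)$, or $u,v\notin S$ and $\col(u)\ne\col(v)$.
\item[(C2)] For each $uv\in E_2$ we have $\row(u)\ne\row(v)$. In addition, $\col(u)=\col(v)$ or $u,v\in S$.
\end{enumerate}
Then $\gt(G)\le128q^3K^4$.
\end{lemma}

\begin{proof}
Let $n=|V|$.
Let $y(v)$ and $x(v)$ be the positions, from $1$ to $n$, of a vertex $v$ in $q$-queue layouts of $(V,E_1)$ and $(V,E_2)$, respectively.
Let $\varphi\colon V\to\{1,\dots,4q\}$ be a proper coloring of $(V,E_1)$.
Put
\[N=4Kn,\qquad L=4N^2n^2,\qquad M=16qLNn,\]
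and place $v$ at the point
\[
\bigl(M\col(v)+L\varphi(v),\ M\row(v)\bigr)+
\begin{cases}
\bigl(Nx(v),\,y(v)\bigr)&\text{if }v\in S,\\
\bigl(x(v),\,Ny(v)\bigr)&\text{if }v\notin S.
\end{cases}
\]
These points are distinct, and both coordinates of the second summand lie between $1$ and $Nn$.

The \emph{type} of $v$ records $\row(v)$, $\col(v)$, $\varphi(v)$, and whether $v\in S$.
There are at most $8qK^2$ types.
Two vertices of the same type differ by less than $Nn$ in each coordinate.

\emph{Edges of $E_1$.}
Write each edge as $uv$ with $y(u)<y(v)$.
Its layer is determined by its queue, the type of $u$, and the type of $v$.
Let $uv$ and $u'v'$ be distinct edges in one layer.
They belong to the same queue, so we may assume that $y(u)\le y(u')$ and $y(v)\le y(v')$.
We claim that $u'$ lies strictly above the line $\ell$ through $u$ and $v$, unless $u'=u$.

Suppose first that $\row(u)=\row(v)$.
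Then $u$ and $v$ differ by at most $Nn$ vertically.
They differ by at least $L/2$ horizontally, as $\varphi(u)\ne\varphi(v)$.
So the slope of $\ell$ has absolute value at most $2Nn/L$.
The vertex $u'\ne u$ is at least one unit higher than $u$.
Its height above $\ell$ is therefore at least $1-Nn\cdot2Nn/L=1/2$.

Otherwise, (C1) gives $u,v\notin S$ and $\col(u)\ne\col(v)$.
Now $u$ and $v$ differ by at most $KM$ vertically and by at least $M/2$ horizontally.
So the slope of $\ell$ has absolute value at most $2K$.
Since $u,u'\notin S$, the vertex $u'\ne u$ is at least $N$ units higher than $u$, and their horizontal distance is less than $n$.
Its height above $\ell$ is at least $N-2Kn>0$.

This proves the claim.
By the same argument, $v'$ lies strictly above $\ell$ unless $v'=v$.
Thus the two edges can meet only in a common endpoint.

\emph{Edges of $E_2$.}
We define layers in the same way, using $x$ in place of $y$, and we exchange the roles of the two axes.
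The endpoints of an edge $uv\in E_2$ differ by at least $M/2$ vertically, by (C2).
If $\col(u)=\col(v)$, then they differ by at most $4qL$ horizontally.
A vertex $u'$ of the same type as $u$ with $x(u')>x(u)$ then lies to the right of the line $uv$, at horizontal distance at least $1-Nn\cdot8qL/M=1/2$.
Otherwise $u,v\in S$, they differ by at most $KM$ horizontally, and this distance is at least $N-2Kn>0$.
The same holds at $v$.
Again, two edges of one layer can meet only in a common endpoint.

We have used at most $2q(8qK^2)^2$ layers.
A sufficiently small perturbation puts the vertices in general position and keeps each layer crossing-free.
\end{proof}

To apply the lemma to a union $H\cup F$, we first choose $S$.
This choice defines two partitions of the vertex set.
\begin{itemize}
\item The \emph{row classes} are the components of the spanning subgraph of $H$ formed by the edges with at least one endpoint in $S$.
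\item The \emph{column classes} are the components of the spanning subgraph of $F$ formed by the edges with at least one endpoint outside $S$.
\end{itemize}
We will make $\row$ constant on row classes and $\col$ constant on column classes.
To keep both kinds of classes small, $S$ has to cut $F$ into small pieces while being scattered in $H$.

\section{Proof of Theorem~\ref{thm:tame}: Random identifications}

Fix $\mathcal G$ and $D$.
By~\cite{DJMMUW}, there is an integer $q\ge1$ such that all graphs in $\mathcal G$ have queue number at most $q$.
Define $\eps$ by
\[\sqrt{2\eps}=\frac1{8e^2D}.\]
Let $H$ and $F$ be as in the theorem, on a vertex set $V$ of size $n\ge2$.

We choose $S$ by looking at $F$ only, so that the column classes have bounded size.
The random permutation then scatters $S$ in $H$.
The row classes need not have bounded size, but we show that $F$ joins them sparsely enough to be colored with a bounded number of colors.

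\subsection{Cutting the second graph}

We use a standard consequence of the separator theorem for minor-closed classes~\cite{AST,LT}.
For every $\eta>0$ there is a number $B$ such that every graph in $\mathcal G$ on $n$ vertices has a set of at most $\eta n$ vertices whose deletion leaves only components with at most $B$ vertices.

\begin{lemma}\label{lem:cut}
There is a set $S\subseteq V$ with $|S|\le\eps n$ such that every column class has at most $B$ vertices, where the positive integer $B$ depends only on $\mathcal G$ and $D$.
\end{lemma}

\begin{proof}
Let $d=\lceil8D^2/\eps\rceil$.
Since $\sum_v\binom{\deg_F(v)}2=t_2(F)\le nD^2$, at most $2nD^2/d\le\eps n/4$ edges of $F$ are incident to vertices of degree greater than $d$.
Delete these edges.
Apply the statement above to the remaining graph with $\eta=\eps/(4d)$, and delete the at most $\eps n/4$ edges incident to the resulting vertex set.
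Now every component has at most $B$ vertices.

Let $S$ be the set of endpoints of the deleted edges, so $|S|\le\eps n$.
No edge with an endpoint outside $S$ was deleted.
Hence every column class lies within one of the remaining components.
\end{proof}

We fix this set $S$.
For the rest of this section, row classes are taken with respect to $\pi(H)$.

\subsection{Counting connections between row classes}

Let $1\le j\le2r$.
A \emph{$(j,r)$-witness} is a pair of forests $\Phi\subseteq H$ and $\Psi\subseteq F$ with the following properties, where $s$ denotes the number of edges of $\Phi$.
\begin{enumerate}
\item[(W1)] The forest $\Phi$ has $j$ components. The forest $\Psi$ has $r$ edges and no isolated vertices.
\item[(W2)] $V(\Psi)\subseteq\pi(V(\Phi))$.
\item[(W3)] At least $s/2-r$ vertices of $\pi(V(\Phi))$ lie in $S$.
\end{enumerate}

\begin{lemma}\label{lem:witness}
Let $\Psi\subseteq F$ be a forest with $r\ge1$ edges and no isolated vertices that meets exactly $j$ row classes.
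Then $\Psi$ is part of a $(j,r)$-witness.
\end{lemma}

\begin{proof}
Each row class has a spanning tree in $\pi(H)$ in which every edge has an endpoint in $S$.
In each of the $j$ classes, take the smallest subtree of this tree that contains all vertices of $\Psi$ in the class.
Let $\pi(\Phi)$ be the union of these subtrees.
Then (W1) and (W2) hold.

All leaves of $\pi(\Phi)$ belong to $\Psi$, so there are at most $2r$ leaves.
In a forest, the sum of $\max\{\deg(v)-2,0\}$ over all vertices is at most the number of leaves.
Let $A=S\cap\pi(V(\Phi))$.
Every edge of $\pi(\Phi)$ has an endpoint in $A$, so
\[s\le\sum_{v\in A}\deg_{\pi(\Phi)}(v)\le2|A|+2r.\]
This is (W3).
\end{proof}

\begin{lemma}\label{lem:count}
There is a constant $C\ge2$, depending only on $D$, such that for $r\le n/4$ the expected number of $(j,r)$-witnesses is at most $C^r\,n^{j-r}\,r!/j!$.
\end{lemma}

\begin{proof}
Fix the number $s$ of edges of $\Phi$ and the number $i\le r$ of components of $\Psi$.
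Then $\Phi$ has $m=s+j$ vertices and $\Psi$ has $r+i$ vertices.
We first choose how the edges are distributed over the components, and then use tameness for each component.
This shows that there are at most
\[\frac{n^j2^mD^s}{j!}\ \text{ choices for $\Phi$}\qquad\text{and}\qquad\frac{n^i2^rD^r}{i!}\ \text{ choices for $\Psi$.}\]

Fix $\Phi$ and $\Psi$.
The set $U=\pi(V(\Phi))$ is a uniformly random $m$-subset of $V$.
Thus (W2) has probability at most $(m/n)^{r+i}$.
Given (W2), the set $U\setminus V(\Psi)$ is a uniformly random subset of $V\setminus V(\Psi)$ of fixed size.
The latter set has at least $n/2$ elements, so at most a $2\eps$ fraction of them lie in $S$.
Condition (W3) requires at least $s/2-3r$ elements of $U\setminus V(\Psi)$ to lie in $S$.
By a union bound, its conditional probability is at most $2^m(2\eps)^{s/2-3r}$.
This bound is trivially true if the exponent is negative.

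To sum over $i$, we use $m^r\le r!\,e^m$, which gives
\[\sum_i\frac{n^i}{i!}\Bigl(\frac mn\Bigr)^{r+i}\le e^m\,\frac{m^r}{n^r}\le e^{2m}\,\frac{r!}{n^r}.\]
Hence the expected number of witnesses is at most
\[
\frac{n^{j-r}\,r!}{j!}\,(2D)^r(2\eps)^{-3r}(4e^2)^j\sum_{s\ge0}\bigl(4e^2D\sqrt{2\eps}\bigr)^s.
\]
The series has sum $2$ by the choice of $\eps$.
As $j\le2r$, we can take $C=4D(2\eps)^{-3}(4e^2)^2$.
\end{proof}

Let $Q$ be the graph whose vertices are the row classes, where two distinct classes are adjacent if an edge of $F$ joins them.
Put $K=\max\{\lceil16qC^2\rceil,\,4qB\}$.

\begin{lemma}\label{lem:rows}
The graph $Q$ is $K$-colorable with probability at least $1-24C^2/n$.
\end{lemma}

\begin{proof}
If $Q$ is not $K$-colorable, then it has a subgraph of minimum degree at least $K$.
Let $p$ be the number of classes in this subgraph.
Their union spans at least $Kp/2$ edges of $F$.
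Since $F$ has at most $2qn$ edges, we get $p\le4qn/K\le n/(4C^2)$.
Moreover, the spanned edges contain a forest with at least $Kp/(4q)\ge2p$ edges.
By Lemma~\ref{lem:witness}, there is a $(j,2p)$-witness for some $j\le p$.

We have $2p\le n/4$, and $n^j/j!$ is nondecreasing for $j\le n$.
By Lemma~\ref{lem:count}, the probability that such a witness exists for a given $p$ is at most
\[
p\,C^{2p}\,\frac{(2p)!}{p!\,n^p}\le p\Bigl(\frac{2C^2p}{n}\Bigr)^p\le\frac{2C^2}{n}\,p^2\,2^{1-p}.
\]
The last step uses $2C^2p/n\le1/2$.
The lemma follows from $\sum_{p\ge1}p^22^{1-p}=12$.
\end{proof}

\subsection{Assembling the drawing}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Call an edge of $F$ \emph{bad} if its endpoints lie in the same row class.
Call an edge of $\pi(H)$ \emph{bad} if its endpoints lie in the same column class.
We may assume $n\ge4$.
By Lemmas~\ref{lem:witness} and~\ref{lem:count} with $j=r=1$, the expected number of bad edges of $F$ is at most $C$.
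Each of the at most $2q(n-1)$ edges of $H$ is mapped into a column class with probability at most $B/(n-1)$.
So the expected number of bad edges of $\pi(H)$ is at most $2qB$.

Any $p$ column classes span fewer than $2qBp$ edges of $\pi(H)$.
We can therefore color the column classes greedily with $4qB\le K$ colors such that distinct classes joined by an edge of $\pi(H)$ get distinct colors.
This defines the map $\col$.
If $Q$ is $K$-colorable, then a proper coloring of $Q$ defines the map $\row$.

In that case, let $E_1$ and $E_2$ consist of the edges of $\pi(H)$ and of $F$, respectively, that are not bad.
An edge of $E_1$ has endpoints with distinct values of $\col$, and it lies within a row class if it has an endpoint in $S$.
An edge of $E_2$ has endpoints with distinct values of $\row$, and it lies within a column class unless both endpoints are in $S$.
So (C1) and (C2) hold.
We draw $E_1\cup E_2$ by Lemma~\ref{lem:draw} and give each bad edge a layer of its own.

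If $Q$ is not $K$-colorable, we use a separate layer for each of the at most $4qn$ edges.
By Lemma~\ref{lem:rows}, we obtain
\[\mathbb E\bigl[\gt(\pi(H)\cup F)\bigr]\le128q^3K^4+C+2qB+96qC^2.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:random}: Random planar graphs}

Let $\mathcal P$ be either the class of planar graphs or the class of maximal planar graphs.
Let $g_n$ be the number of graphs in $\mathcal P$ with vertex set $\{1,\dots,n\}$.
In both cases there is a constant $\gamma$ with $g_n/n!=\Theta(n^{-7/2}\gamma^n)$.
For planar graphs, this is a theorem of Gim\'enez and Noy~\cite{GN}.
For maximal planar graphs, it follows from Tutte's enumeration of rooted triangulations~\cite{Tut}.
Hence there is a constant $A$ such that
\begin{equation}\label{eq:ratio}
\frac{g_{n+s}}{(n+s)!}\le A\gamma^s\,\frac{g_n}{n!}\qquad\text{for all $n\ge4$ and $s\ge0$.}
\end{equation}

We bound the number of subtrees by cutting the graph open along a tree.
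This operation is familiar from the enumeration of planar maps; see, for example,~\cite{FS}.

\begin{lemma}\label{lem:tame}
There is a constant $D_0\ge1$ such that a uniformly random graph $G\in\mathcal P$ on $n\ge4$ labeled vertices satisfies $\mathbb E[t_s(G)]\le nD_0^s$ for all $s\ge1$.
\end{lemma}

\begin{proof}
We have $t_1(G)\le3n$, and $t_s(G)=0$ for $s\ge n$.
So let $2\le s<n$.
Let $T$ be the number of pairs $(G,\tau)$ in which $G\in\mathcal P$ has vertex set $\{1,\dots,n\}$ and $\tau$ is a subtree of $G$ with $s$ edges.

Fix a plane embedding of each $G$, and cut it open along $\tau$.
This doubles every edge of $\tau$ and splits every vertex $v$ of $\tau$ into $\deg_\tau(v)$ copies, one for each angle of $\tau$ at $v$.
Every other edge at $v$ stays attached to the copy whose angle contains it.
The copies form a cycle $Z$ of length $2s$ that bounds a new face.
Add a vertex $z$ in this face and join it to all vertices of $Z$.
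The resulting graph $G'$ is simple and planar.
It has $n+s$ vertices and $3s$ more edges than $G$, so $G'\in\mathcal P$.

The neighbors of $z$ induce a Hamiltonian outerplanar graph.
Such a graph has only one Hamiltonian cycle, so $G'$ and $z$ determine $Z$.
To undo the cut, we need to know which edges of $Z$ are glued together.
This is a noncrossing perfect matching of $2s$ cyclically ordered objects, and there are at most $4^s$ of those.

Now label the vertices of $G'$ in all $(n+s)!$ ways.
The pair $(G,\tau)$ and the chosen labeling can be recovered from the labeled graph $G'$, the vertex $z$, the matching, and a labeling of the $n$ vertices of the glued graph.
Therefore
\[T\cdot(n+s)!\le g_{n+s}\cdot(n+s)\cdot4^s\cdot n!.\]
With~\eqref{eq:ratio}, this gives $\mathbb E[t_s(G)]=T/g_n\le2An(4\gamma)^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Assume $\delta\le1$ and let $D=8D_0/\delta$.
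By Lemma~\ref{lem:tame} and Markov's inequality, each of $H$ and $F$ fails to be $D$-tame with probability at most $\sum_{s\ge1}(\delta/8)^s\le\delta/4$.

Let $\pi$ be an independent, uniformly random permutation.
Then $\pi(H)\cup F$ has the same distribution as $H\cup F$.
Let $c$ be the constant from Theorem~\ref{thm:tame} for planar graphs and this $D$, and let $k=\lceil2c/\delta\rceil$.
For every fixed pair of $D$-tame graphs, Markov's inequality shows that $\gt(\pi(H)\cup F)>k$ has probability at most $\delta/2$.
The total failure probability is thus at most $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:worst}: Arbitrary identifications}

Without randomness, we have to scatter $S$ ourselves, and there may be many bad edges.
For the first task we use a theorem of Haxell~\cite{Hax}.
If the vertices of a graph of maximum degree at most $d$ are partitioned into groups of size at least $2d$, then some independent set contains one vertex from each group.
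We deal with bad edges by transferring them to the other graph.
This relies on the fact, due to Wood~\cite{Wood}, that taking a bounded power of a graph of bounded degree keeps the queue number bounded.
We include a short proof of a crude form.

\begin{lemma}\label{lem:power}
Let $H$ have queue number at most $q$ and maximum degree at most $\Delta$.
Then the graph that joins all pairs of vertices at distance at most $B$ in $H$ has queue number at most $(2q(\Delta+1)+1)^B$.
\end{lemma}

\begin{proof}
Take a $q$-queue layout of $H$ and split each queue into $\Delta+1$ matchings.
In each matching, the map from left endpoints to right endpoints is a strictly increasing partial map.
There are at most $(2q(\Delta+1)+1)^B$ compositions of at most $B$ of these maps and their inverses, and all of them are strictly increasing.
If $u<v$ are at distance at most $B$, then $v=f(u)$ for one such composition $f$.
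For a fixed $f$, the pairs $\{u,f(u)\}$ with $u<f(u)$ form a queue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
By adding isolated vertices, we may assume that $H$ and $F$ have the same vertex set.
Let $G=H\cup F$, $d=2w\Delta^2$, and $B=8wd$.
Take a vertex order in which the endpoints of each edge of $F$ are at most $w$ positions apart.
Divide it into \emph{blocks} of $2w$ consecutive vertices, and form \emph{groups} of $2d$ consecutive blocks.
Fewer than $4wd$ vertices are left over at the end.

Two blocks \emph{conflict} if they contain vertices at distance at most two in $H$.
Each block conflicts with at most $d$ others.
By Haxell's theorem, we can select one block from each group such that no two selected blocks conflict.
Let $S$ be the union of the selected blocks.

An edge of $F$ that passes over the midpoint of a selected block has both endpoints in that block.
Hence no column class contains vertices on both sides of such a midpoint, and each column class lies in an interval of at most $B$ vertices.
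The vertices of $S$ in a row class are linked by paths of length at most two in $H$, so they belong to a single block.
Thus each row class has at most $2w(\Delta+1)\le B$ vertices.

The maximum degree of $G$ is at most $\Delta+2w$.
With $K=B(\Delta+2w)+1$ colors, we can therefore color the row classes such that distinct classes joined by an edge of $G$ get distinct colors.
We color the column classes in the same way.
This defines $\row$ and $\col$.

Let $E_1$ consist of all edges of $G$ that lie within a row class, together with all edges of $H$ that join distinct column classes.
Let $E_2=E(G)\setminus E_1$.
An edge of $E_1$ that does not lie within a row class is an edge of $H$ with no endpoint in $S$, and it joins distinct column classes.
This gives (C1).
An edge of $E_2$ joins distinct row classes.
If it also joins distinct column classes, then it is an edge of $F$ with both endpoints in $S$.
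This gives (C2).

Row classes are connected in $H$, so the endpoints of each edge of $E_1$ are at distance at most $B$ in $H$.
By Lemma~\ref{lem:power}, the queue number of $(V(G),E_1)$ is bounded in terms of $q$, $\Delta$, and $w$.
The endpoints of each edge of $E_2$ are at most $B$ positions apart in our order.
Edges of equal length form a queue, so $(V(G),E_2)$ has queue number at most $B$.
Lemma~\ref{lem:draw} now completes the proof.
\end{proof}

\section{Conclusions}

We showed that the union of two random planar graphs has bounded geometric thickness, although it can have three times as many edges as a drawing has coordinates.
In particular, the random unions that give lower bounds for larger thickness give none for thickness two.

Tameness was used in three places: to cut $F$ into small pieces with few endpoints of cut edges, to control the row classes in $H$, and to count the forests of $F$ that connect them.
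Planar graphs such as $K_{2,n-2}$ are not tame, and our choice of $S$ fails for them.

\begin{question}
Is the expected geometric thickness of $\pi(H)\cup F$ bounded by an absolute constant for all planar graphs $H$ and $F$?
\end{question}

Theorem~\ref{thm:worst} uses that a graph of bounded bandwidth can be cut at many disjoint places of bounded size.
Large grids have no such cuts.

\begin{question}
Is the geometric thickness of the union of two square grids bounded for every identification of their vertices?
\end{question}

\end{document}
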